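\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Duals of non-zero square from blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schwartz proved that two smoothly concordant spheres in a $4$-manifold can share a dual of
any prescribed non-zero square and still be inequivalent under diffeomorphisms. We give a
short proof that uses no corks, Stein structures or handle diagrams. The common dual is
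obtained by blowing up a point where two spheres meet, and the spheres are told apart by
counting $(-1)$-spheres in their complements. The examples are closed and simply connected,
and the only input from gauge theory is the number of basic classes of a blown-up $K3$
surface.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\parskip 2pt

\section{Introduction and Motivation}

All manifolds and maps are smooth, manifolds are oriented, and spheres are embedded unless
we say otherwise. A \bit{common dual} of two spheres in a $4$-manifold is a third sphere
that meets each of them transversely in exactly one point. The light bulb theorems of Gabai
\cite{Gab} and Schneiderman--Teichner \cite{ST} imply that concordant spheres with a common
dual of square zero are isotopic. Schwartz \cite{Sch} showed that this fails for every other
square. We reprove that theorem, with closed examples.

\begin{mainthm*}
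Let $n$ be a non-zero integer. There are smoothly concordant spheres $S_n$ and $T_n$ in a
closed, simply connected $4$-manifold $X_n$ that have a common dual of square $n$, and such
that no self-diffeomorphism of $X_n$ takes $S_n$ to $T_n$.
\end{mainthm*}

The proof in \cite{Sch} draws the spheres and their dual in a handle diagram built on the
Mazur cork, following \cite{AM,AKMR}. It distinguishes the spheres using Eliashberg's
construction of Stein domains, the Lisca--Mati\'c embedding theorem, and the absence of
$(-1)$-spheres in the resulting minimal K\"ahler surfaces. The concordance comes from
theorems of Freedman--Quinn and Stong.

Our starting point is that the dual does not have to be found in advance. If two spheres
cross at a point, then blowing up that point gives them a common dual of square $-1$, no
matter how often they meet elsewhere. Further blow-ups lower its square at will. So all we
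need is one pair of homologous, intersecting spheres whose difference survives blowing up.
Such a pair can be read off from a nodal fiber and a section of the $K3$ surface.

\section{Warm-up}\label{warmup}

Let $K$ be the $K3$ surface and put $K_k=K\cs k\CPb$. To \bit{blow up} a point is to perform
the complex blow-up in a smooth chart $\mathbb C^2$ centered there. This adds a summand
$\CPb$ if the chart preserves orientation, as it will with one exception, and a summand $\CP$
if it reverses orientation. We use the same letter for a sphere and its homology class.
Besides the elliptic fibration of $K$ and the Lickorish--Wallace theorem, for which see
\cite{GS}, we use two standard facts.

\begin{itemize}
\item[(R)] If $A$ is a sphere of square $-1$ or $-2$ in a $4$-manifold, then an
orientation-preserving diffeomorphism induces the \bit{reflection}
$x\mapsto x-2\frac{x\cdot A}{A\cdot A}A$ on $H_2$. It is complex conjugation on a $\CPb$
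summand in the first case, and a Dehn twist in the second \cite{Wall,FM}.
\item[(B)] The manifold $K_k$ has exactly $2^k$ Seiberg--Witten basic classes, namely the
sums $\pm e_1\pm\dots\pm e_k$ of its exceptional classes \cite{Wit,FS}; see also
\cite[\S\S2.4, 3.1]{GS}. Basic classes are characteristic, and they are permuted by
orientation-preserving diffeomorphisms.
\end{itemize}

Our obstruction is a well-known consequence of these facts.

\begin{lemma}\label{count}
The manifold $K_k$ does not contain $k+1$ disjoint spheres of square $-1$.
\end{lemma}

\begin{proof}
The reflections in such spheres $A_0,\dots,A_k$ would give an action of $(\Z/2)^{k+1}$ on
the set of basic classes $c$. The $i$th reflection changes the sign of the odd number
$c\cdot A_i$ and fixes $c\cdot A_j$ for $j\ne i$. So the action would be free, which is
impossible on a set of $2^k$ elements.
\end{proof}

Next we construct the pair of spheres to be blown up. Let $H$ be a line in the $\CP$ summand
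of $M=K_5\cs\CP$.

\begin{lemma}\label{pair}
There is a sphere $Q\subset M$, homologous to $H$, whose complement contains six disjoint
spheres of square $-1$.
\end{lemma}

\begin{proof}
Take an elliptic fibration of $K$ with a nodal fiber $F_0$ and a section $\sigma$. Thus
$F_0$ is an immersed sphere with one double point and $F_0\cdot F_0=0$, while $\sigma$ is a
sphere of square $-2$ that meets $F_0$ once, transversely and away from the node. Choose
complex coordinates at the node in which $F_0=\{zw=0\}$, and blow up the node in the
orientation-reversing chart $(z,\bar w)$. The result is $K\cs\CP$, with exceptional sphere
$H$. The proper transform $F$ of $F_0$ is an embedded sphere. It meets $H$ twice with
opposite signs, since exactly one branch of $F_0$ has the complex orientation in this chart.
Hence $F\cdot H=0$, so $F$ is homologous to $F_0$ and has square zero.

A regular neighborhood of $F\cup\sigma$ is a plumbing with weights $0$ and $-2$, that is, a
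punctured $S^2\times S^2$. Blowing up one of its points off $H$ turns it into a punctured
copy $N$ of
\[
(S^2\times S^2)\cs\CPb\;\cong\;\CP\cs2\CPb .
\]
So $N$ contains three disjoint spheres $L,A_1,A_2$ of squares $+1,-1,-1$. The group $H_2(N)$
is spanned by $F$, $\sigma$ and the new exceptional sphere, all of which are orthogonal to
$H$. Therefore $H\cdot L=0$.

Blow up four more points off $H\cup N$ to obtain $M$, with exceptional spheres
$E_1,\dots,E_4$. The classes $H+E_1+E_2+E_3$ and $L-E_3+E_4$ have squares $-2$ and $-1$, and
each is represented by a sphere, obtained by tubing disjoint spheres together. Reflecting in
the first and then in the second gives a diffeomorphism $f$ of $M$ under which
\[
H\;\longmapsto\;2H+E_1+E_2+E_3\;\longmapsto\;2H+2L+E_1+E_2-E_3+2E_4 .
\]
(At each step, the class being reflected has intersection number $1$ with the reflecting
sphere.) The last class is symmetric in $H$ and $L$. So the same two steps, with the roles of
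$H$ and $L$ exchanged, give a diffeomorphism $g$ that sends $L$ to this class too. Then
$Q=f^{-1}g(L)$ is homologous to $H$, and it misses the images under $f^{-1}g$ of
$A_1,A_2,E_1,\dots,E_4$.
\end{proof}

\section{Main theorem}\label{main}

We first place the argument among earlier results. Klug and Miller \cite[Example 7.2]{KM}
showed that homotopic spheres with a dual of non-zero square need not be concordant, even
when their Freedman--Quinn invariant vanishes. Their obstruction is Stong's Kervaire--Milnor
invariant. Both invariants obstruct concordance, so neither detects the examples of
\cite{Sch} or those below.

\begin{remark}
From \cite{Sch} we keep the use of $(-1)$-spheres to distinguish the complements, and the
reversal of orientation that handles $n>0$. Inequivalent homologous spheres of square $+1$
appear in \cite{AKMR,Akb}. The Corollary in \cite{AKMRS} produces inequivalent homologous
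spheres from exotic manifolds that stay distinct under blow-ups, and matches their classes
by Wall's realization theorem \cite{Wall}. Lemma~\ref{pair} is a result of the same kind, with
explicit reflections in place of Wall's theorem. Its first half is in the spirit of
Moishezon's work on dissolving elliptic surfaces \cite{Moi}, whose results we do not need.
\end{remark}

The concordance is supplied by an easy case of Sunukjian's theorem \cite{Sun} that homologous
spheres in a simply connected $4$-manifold are concordant. For completeness we include the
proof of this case, by the ambient surgery method of Kervaire \cite{Ker} and Sunukjian.

\begin{lemma}\label{conc}
Let $S$ and $T$ be homologous spheres with a common dual in a closed, simply connected
$4$-manifold $X$. If $X-T$ contains a sphere $A$ of odd square, then $S$ and $T$ are
concordant.
\end{lemma}

\begin{proof}
The spheres are zero sets of transverse sections of one complex line bundle. The zero set of
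a generic homotopy between these sections is an oriented $3$-manifold $V\subset X\times I$
with boundary $(T\times1)\sqcup-(S\times0)$. As $S$ is not null-homologous, both spheres lie
on one component of $V$, and we discard the others. The group $\pi_1(X\times I-V)$ is normally
generated by a meridian of $V$. This bounds the punctured dual in $X\times0$, so
$X\times I-V$ is simply connected.

By the Lickorish--Wallace theorem, surgery on some framed link in the interior of $V$ yields
$S^2\times I$. Push each component $\gamma$ normally off $V$ and cap it with a disk in
$X\times I-V$. By general position in dimension five, this gives disjoint embedded disks $D$
with $D\cap V=\partial D=\gamma$. The framing of $\gamma$ is a $2$-frame along $\partial D$
in the rank three normal bundle of $D$, and the obstruction to extending it over $D$ lies in
$\pi_1(SO(3))=\Z/2$. If the obstruction is non-zero, tube $D$ to a copy of $A\times1$ pushed
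into the interior of $X\times I-V$. This kills the obstruction, because the normal bundle of
that sphere has $w_2\ne0$, and general position keeps the disks disjoint and embedded.

The extended frames thicken the disks to disjoint handles $D\times D^2$ that meet $V$ in
$\partial D\times D^2$. Replacing each $\partial D\times D^2$ by $D\times\partial D^2$
carries out the surgery inside $X\times I$, and turns $V$ into a concordance.
\end{proof}

\begin{proof}[Proof of Main Theorem]
It is enough to treat $n<0$, since reversing the orientation of the ambient manifold changes
the sign of $n$. Write $n=-1-k$ with $k\geq0$.

Take $H,Q\subset M$ from Lemma~\ref{pair}, and make $Q$ transverse to $H$ by a small
isotopy. Since $H\cdot Q=1$, they have a positive intersection point. Blow it up, in a chart
where $H$ and $Q$ are the coordinate axes with their complex orientations. The exceptional
sphere $G$ is a common dual of the proper transforms $S_n$ of $H$ and $T_n$ of $Q$. These are
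homologous, as their classes are $H-G$ and $Q-G$. Now blow up $k$ points of $G$ away from
$S_n\cup T_n$, in charts where $G$ is an axis, and call the resulting manifold
\[
X_n=K_{6+k}\cs\CP .
\]
The proper transform of $G$ is a common dual of $S_n$ and $T_n$ of square $-1-k=n$.

The complement of $T_n$ contains $6+k$ disjoint spheres of square $-1$: the six from
Lemma~\ref{pair}, and the last $k$ exceptional spheres. In particular, $S_n$ and $T_n$ are
concordant by Lemma~\ref{conc}.

The complement of $S_n$ contains no such collection. Indeed, blowing up a point of a line in
$\CP$ gives the twisted $S^2$-bundle over $S^2$, and the line becomes a fiber. (The choice of
chart does not matter, as the operation is a connected sum of pairs.) The complement of a
fiber is $S^2\times\R^2$, which embeds in $S^4$. Hence
\[
X_n-S_n\;\cong\;K_{5+k}\cs(S^2\times\R^2)
\]
embeds in $K_{5+k}$ preserving orientation, and Lemma~\ref{count} applies.

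Therefore no orientation-preserving diffeomorphism of $X_n$ takes $S_n$ to $T_n$. Finally,
$X_n$ has signature $-21-k\neq0$, so all of its self-diffeomorphisms preserve orientation.
\end{proof}

\end{document}
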